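\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{N_{s\cup 0}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A short proof of the $8/9$ bound]
{A short proof that more than 8/9 of the zeta zeros
are simple or on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}
\keywords{Riemann zeta function, critical line, simple zeros,
explicit formula, triangular operators}

\begin{abstract}
We give a short unconditional proof, with no computer calculation, that
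more than $8/9$ of the nontrivial zeros of the Riemann zeta function are
simple or lie on the critical line. The proportion obtained is
$(11-1/\sqrt{10})/12=0.89031\ldots$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Every nontrivial zero $\rho=\beta+i\gamma$ of $\zeta(s)$ is expected to
lie on the critical line, as Riemann conjectured, and to have multiplicity
$m_\rho=1$. We are concerned with the zeros that fail on both counts.
Counting with multiplicity, let $N(T)$ be the number of zeros with
$0<\gamma\le T$, and let $\un(T)$ be the number of those that are simple
or have $\beta=1/2$. Then
\begin{equation*}
   \un(T)=N(T)-B(T),\quad\text{where}\quad
   B(T)=\sum_{\substack{\rho\ \mathrm{distinct},\ 0<\gamma\le T\\
                        \beta\ne1/2,\ m_\rho\ge2}}m_\rho .
\end{equation*}

That the critical line carries a positive proportion of the zeros is a
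theorem of Selberg~\cite{Sel}. The mollifier method gave the proportions
$1/3$, $2/5$ and $5/12$ in the work of Levinson~\cite{Lev},
Conrey~\cite{Con}, and Pratt, Robles, Zaharescu and Zeindler~\cite{PRZZ}.
A different method began with Montgomery~\cite{Mon}, whose pair
correlation theorem shows, under the Riemann hypothesis, that at least
$2/3$ of the zeros are simple. Unconditional versions of his formula are
due to Aryan~\cite{Ary} and to Baluyot, Goldston, Suriajaya and
Turnage-Butterbaugh~\cite{BGSTB1}. The value $8/9$ for $\un/N$ appears
in~\cite{BGSTB2} under the hypothesis that the zeros lie very close to
the line; see also~\cite[Theorem~2]{GS}, where the underlying count is
credited to Soundararajan.

In 2026 an argument found by Claude and verified by Alp\"oge and
Furman~\cite{AF} showed, with no hypothesis, that more than $2/3$ of the
zeros are both simple and on the line. Lamzouri~\cite{Lam} simplified it
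and proved $\liminf\un(T)/N(T)\ge0.88762\ldots$. The value $8/9$ was
passed by Cobeli and Zaharescu~\cite{CZ}, with $0.88893\ldots$, and by
Knausg{\aa}rd~\cite{Kna}, with $0.88931\ldots$. Both proofs depend on a
computer verification. We prove the main theorem of~\cite{CZ} by hand,
with a constant slightly larger than either of these.

\begin{theorem}\label{Theorem_main}
Unconditionally,
\begin{equation*}
   \liminf_{T\to\infty}\frac{\un(T)}{N(T)}
   \ge 1-\frac1{12}\Big(1+\frac1{\sqrt{10}}\Big)>\frac89 .
\end{equation*}
In particular, $\un(T)>\frac89N(T)$ once $T$ is large enough.
\end{theorem}

The second inequality is equivalent to $\sqrt{10}>3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The earlier proofs in brief}
In~\cite{AF,Lam} the zeros define a self-adjoint operator whose trace
counts them. A zero on the line contributes a positive term of rank one,
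and a pair $\{\rho,1-\bar\rho\}$ off the line contributes a term with at
most one positive eigenvalue. Pair correlation gives the trace of the
square of the operator, and Lamzouri's constant follows from these facts.
To go further, \cite{CZ} and~\cite{Kna} use the interaction between
neighbouring zeros on the line. This calls for a numerically tuned test
function and an inequality for seven consecutive points, which
in~\cite{CZ} is checked on about $250{,}000$ boxes in six dimensions.

From~\cite{AF,Lam} we take the idea of comparing the trace with the
number of positive eigenvalues, and from~\cite{Lam} the use of
exponentials in $L^2$, which makes the trace exact. The link between
zeros off the line and the signature of Weil's form goes back to
Bombieri~\cite{Bom}. We need no information on gaps and no optimized test
function, and the zeros on the line are discarded by positivity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
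\section{A shorter way past eight ninths}
Write $x_+=\max(x,0)$. For operators, $\langle V,W\rangle=\tr(VW^*)$ and
$\|V\|$ always denote the Hilbert--Schmidt inner product and norm. For a
compact self-adjoint $X$, we write $\tr(X-1)_+$ for the sum of $(x-1)_+$
over its eigenvalues $x$.

The prime side of the explicit formula is an operator $X=U+U^*$ in which
$U$ is triangular. The new point is to use $U^2$ as well as $U$. Ignoring
small errors, and writing $N$ for the number of zeros considered, the
three steps are as follows.
\begin{itemize}
\item[\texttt{(A)}] For every triangular integral operator $U$,
\begin{equation*}
   4\tr(X-1)_+\le\|U\|^2+\re\langle U^2,U\rangle+\|U\|\,\|U^2\|.
\end{equation*}
If $U^2$ were zero, the spectrum of $X$ would be symmetric, and this would
follow from $4(x-1)\le x^2$. The last two terms pay for the asymmetry.
\item[\texttt{(B)}] Mertens' estimate gives $\|U\|^2\approx N/6$,
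$\|U^2\|^2\approx N/60$ and $\langle U^2,U\rangle\approx0$.
\item[\texttt{(C)}] The multiple zeros off the line number at most
$2\tr(X-1)_+$.
\end{itemize}
Their proportion is therefore at most
$\frac12\big(\frac16+\frac1{\sqrt{360}}\big)$, which is the constant
\begin{equation*}
   c=\frac1{12}\Big(1+\frac1{\sqrt{10}}\Big).
\end{equation*}
The next three sections carry out these steps. Besides Mertens' estimate,
the only analytic inputs are the explicit formula, Stirling's formula and
the Riemann--von Mangoldt formula.

The first mean value in \texttt{(B)} is essentially Montgomery's. The
other two are of the kind that occurs on the prime side of the higher
correlations of Hejhal~\cite{Hej} and of Rudnick and Sarnak~\cite{RS},
from which Gon\c{c}alves, de Laat and Leijenhorst~\cite{GLL} derived
conditional bounds for multiplicities. We compute all three directly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
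\section{A spectral inequality for triangular operators}

\begin{lemma}\label{Lemma_spectral}
Let $U$ be an integral operator on $L^2(0,L)$ whose kernel $U(x,y)$ is
square integrable and vanishes for $x<y$. Then $X=U+U^*$ satisfies
\begin{equation*}
   4\tr(X-1)_+\le\|U\|^2+\re\langle U^2,U\rangle+\|U\|\,\|U^2\|.
\end{equation*}
\end{lemma}
\begin{proof}
The operator $Y=i(U^*-U)$ is self-adjoint, and
\begin{equation*}
   X^2-Y^2=2(U^{*2}+U^2),\qquad XY+YX=2i(U^{*2}-U^2).
\end{equation*}
The kernels of $U$ and $U^2$ are supported on $x\ge y$, so these operators
are orthogonal to $U^*$ and $U^{*2}$. Hence
\begin{equation}\label{equation_norms}
   \|X\|=\|Y\|=\sqrt2\,\|U\|,\qquad
   \|X^2-Y^2\|=\|XY+YX\|=2\sqrt2\,\|U^2\|.
\end{equation}
Also $\tr U^3=\langle U^2,U^*\rangle=0$, so expanding the cube gives
$\tr X^3=6\re\langle U^2,U\rangle$.

Let $r$ be the odd function with $r(x)=\min(x,3-x)$ for $x\ge0$. We claim
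that
\begin{equation}\label{equation_scalar}
   24(x-1)_+\le 3x^2+x^3+x^2r(x)\qquad(x\in\RR).
\end{equation}
The right side equals $0$ for $x\le-3/2$, equals $x^2(3+2x)$ for
$|x|\le3/2$, and equals $6x^2$ for $x\ge3/2$. It is thus nonnegative,
which settles $x\le1$. For $x\ge3/2$ the claim is $6(x-2)^2\ge0$. On
$[1,3/2]$ the right side minus the left side has derivative
$6(x^2+x-4)<0$, so the claim follows from the case $x=3/2$.

Put $R=r(X)$. Since $r$ is odd and $1$-Lipschitz, $|r(x)|\le|x|$ and
$|r(x)+r(y)|\le|x+y|$. In an orthonormal eigenbasis of $X$, with
eigenvalues $x_j$, the entries of $RY+YR$ and $XY+YX$ are
$(r(x_j)+r(x_k))Y_{jk}$ and $(x_j+x_k)Y_{jk}$. Therefore
\begin{equation*}
   \|R\|\le\|X\|\quad\text{and}\quad\|RY+YR\|\le\|XY+YX\|
\end{equation*}
(the second bound is a case of an inequality of Kittaneh~\cite{Kit}). By
Cauchy--Schwarz and~\eqref{equation_norms},
\begin{equation*}
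   \tr(X^2R)=\langle X^2-Y^2,R\rangle+\tfrac12\langle RY+YR,Y\rangle
   \le(4+2)\,\|U\|\,\|U^2\|.
\end{equation*}
Summing~\eqref{equation_scalar} over the eigenvalues of $X$ now gives
\begin{equation*}
   24\tr(X-1)_+\le6\|U\|^2+6\re\langle U^2,U\rangle+6\|U\|\,\|U^2\|.
   \qedhere
\end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The prime kernel and its mean values}
\subsection{Choice of the kernel}
Fix $0<\lambda<1$, let $T$ be large, and put
\begin{equation*}
   H=T^\lambda,\qquad L=\log H,\qquad
   \wh f(z)=\int_\RR f(y)e^{izy}\dd y .
\end{equation*}
Fix also $\psi\in C_c^\infty((-1/8,1/8))$ with $\wh\psi\ge0$ on $\RR$ and
$\int_\RR\wh\psi=1$, for instance a multiple of the convolution of a
narrow real even bump with itself. Implied constants may depend on
$\lambda$ and $\psi$. Define
\begin{equation*}
   \kappa(y)=\psi(Hy)\int_T^{2T}e^{-ity}\dd t,\qquad
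   w(z)=\wh\kappa(z)
       =\frac1H\int_T^{2T}\wh\psi\Big(\frac{z-t}H\Big)\dd t .
\end{equation*}
Then $\kappa$ is supported in $|y|<1/(8H)$, we have $0\le w\le1$ on $\RR$,
and $w(\bar z)=\ol{w(z)}$. Let $d(z)$ be the distance from $\re z$ to the
two-point set $\{T,2T\}$. The function $\wh\psi$ decays faster than any
power in horizontal strips and has integral $1$ along every horizontal
line. So, for every $J>0$,
\begin{equation}\label{equation_w}
   w(z)=\mathbf 1_{(T,2T]}(\re z)+O_J\big((1+d(z)/H)^{-J}\big)
   \qquad(|\im z|\le1/2).
\end{equation}

Let $U$ be the operator on $L^2(0,L)$ with kernel $u(x-y)$, where
\begin{equation}\label{equation_u}
   u(y)=-\frac1L\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\kappa(y-\log n)
\end{equation}
and $\Lambda$ is the von Mangoldt function. The sum is locally finite and
vanishes for $y\le0$, so Lemma~\ref{Lemma_spectral} applies to $U$. As
before, $X=U+U^*$.

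\subsection{Three mean values}

\begin{lemma}\label{Lemma_means}
With $M=TL/(2\pi)$, we have
\begin{equation*}
   \|U\|^2=\frac M6+O(T),\qquad
   \langle U^2,U\rangle=O(T),\qquad
   \|U^2\|^2=\frac M{60}+O(T).
\end{equation*}
\end{lemma}
\begin{proof}
Put $a_1=\Lambda$, $a_2(n)=\sum_{lm=n}\Lambda(l)\Lambda(m)$,
$\kappa_1=\kappa$ and $\kappa_2=\kappa*\kappa$, and let $j,k\in\{1,2\}$.
Since $u$ vanishes for $y\le0$, the kernel of $U^2$ is $(u*u)(x-y)$. Thus
\begin{equation*}
   \langle U^j,U^k\rangle=\int_0^L(L-y)u_j(y)\ol{u_k(y)}\dd y,\qquad
   u_j(y)=\frac1{(-L)^j}\sum_{n\ge2}\frac{a_j(n)}{\sqrt n}\,
          \kappa_j(y-\log n).
\end{equation*}
Only $n\le2H$ contribute. Their logarithms are at least $1/(2H)$ apart,
while $\kappa_1,\kappa_2$ are supported in $|y|<1/(4H)$, so there are no
cross terms. By Plancherel and~\eqref{equation_w},
\begin{equation*}
   \int_\RR\kappa_j\ol{\kappa_k}=\frac1{2\pi}\int_\RR w^{j+k}
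   =\frac T{2\pi}+O(H),
\end{equation*}
and so $\int|\kappa_j\kappa_k|\ll T$. On the support of the $n$th term,
$(L-y)_+=(L-\log n)_++O(1)$. As $HL\ll T$, we obtain
\begin{equation}\label{equation_diagonal}
\begin{split}
   \langle U^j,U^k\rangle
   &=\frac T{2\pi(-L)^{j+k}}\sum_{n\le2H}\frac{a_j(n)a_k(n)}n
        \big((L-\log n)_++O(1)\big)\\
   &=\frac T{2\pi(-L)^{j+k}}
        \Big(\int_0^LS_{jk}(y)\dd y+O\big(S_{jk}(L+1)\big)\Big),
\end{split}
\end{equation}
where $S_{jk}(y)=\sum_{n\le e^y}a_j(n)a_k(n)/n$.

The prime powers $p^\nu$ with $\nu\ge2$ contribute $O(1)$ to each
$S_{jk}$, and $S_{21}$ has no other terms. Hence $S_{21}(y)=O(1)$.
Mertens' estimate $\sum_{p\le e^y}(\log p)/p=y+O(1)$ and partial summation
give $S_{11}(y)=y^2/2+O(y+1)$. If $n$ is not a prime power, then
$a_2(n)^2=2\sum_{lm=n}\Lambda(l)^2\Lambda(m)^2$: both sides are
$4(\log p)^2(\log q)^2$ if $n$ has exactly two prime divisors $p,q$, and
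are zero otherwise. So, by partial summation again,
\begin{align*}
   S_{22}(y)&=2\sum_{m\le e^y}\frac{\Lambda(m)^2}m\,S_{11}(y-\log m)+O(1)\\
   &=\int_0^y(y-s)^2s\dd s+O(y^3+1)=\frac{y^4}{12}+O(y^3+1).
\end{align*}
Inserting these three estimates in~\eqref{equation_diagonal} proves the
lemma.
\end{proof}

Lemmas~\ref{Lemma_spectral} and~\ref{Lemma_means} together give
\begin{equation}\label{equation_primebound}
   2\tr(X-1)_+\le c\lambda\,\frac{T\log T}{2\pi}+O(T).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The explicit formula and the end of the proof}
Write the distinct nontrivial zeros as $\rho=1/2+iz$, with multiplicities
$m_z$. Then $\re z=\gamma$, $|\im z|<1/2$ and $m_{\bar z}=m_z$, and $z$ is
real exactly when $\rho$ is on the critical line. The Guinand--Weil
explicit formula (see~\cite[Section~5.5]{IK}) states that, for
$F\in C_c^\infty(\RR)$,
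\begin{equation}\label{equation_explicit}
\begin{split}
   \sum_zm_z\wh F(z)=\wh F(i/2)+\wh F(-i/2)
   &+\frac1{2\pi}\int_\RR\wh F(t)\Omega(t)\dd t\\
   &-\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(F(\log n)+F(-\log n)\big).
\end{split}
\end{equation}
Here $\Omega(t)=\re\frac{\Gamma'}{\Gamma}\big(\frac14+\frac{it}2\big)-\log\pi$,
which is $\log(|t|+2)+O(1)$ by Stirling's formula. By the Riemann--von
Mangoldt formula~\cite[Chapter~9]{Tit}, $N(T)=\frac{T\log T}{2\pi}+O(T)$,
and $O(\log(|t|+2))$ zeros have ordinate in $[t,t+1]$.

Put $\Delta=T/\log T$, and let $Z$ be the set of \emph{nonreal} $z$ with
$T-\Delta\le\re z\le2T+\Delta$. Only $O(T)$ zeros, counted with
multiplicity, have $d(z)\le\Delta$. When $d(z)>\Delta$ we have
$H\le d(z)^{(1+\lambda)/2}$, so the error term in~\eqref{equation_w} is
$O(d(z)^{-3})$; its sum over all such zeros is
$\ll\Delta^{-2}\log T\ll1/T$. Consequently
\begin{equation}\label{equation_tails}
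   \sum_{z\in Z}m_zw(z)=\sum_{z\in Z}m_z+O(T),\qquad
   |w(\pm i/2)|+\sum_{z\notin Z\cup\RR}m_z|w(z)|\ll\frac1T .
\end{equation}

\begin{lemma}\label{Lemma_zeros}
We have
\begin{equation*}
   B(2T)-B(T)\le2\tr(X-1)_+
      +\Big(\frac1\lambda-1\Big)\frac{T\log T}{2\pi}+O(T).
\end{equation*}
\end{lemma}
\begin{proof}
Extend functions $v\in L^2(0,L)$ by zero, and let $e_z(y)=e^{-i\bar zy}$
on $(0,L)$. Then $\wh v(z)=\langle v,e_z\rangle$ and
$\langle e_{\bar z},e_z\rangle=L$. Define an operator of finite rank by
\begin{equation*}
   Qv=\frac1L\sum_{z\in Z}m_zw(z)\langle v,e_z\rangle e_{\bar z},
   \quad\text{so that}\quad
   \langle Qv,v\rangle
     =\frac1L\sum_{z\in Z}m_zw(z)\wh v(z)\ol{\wh v(\bar z)}.
\end{equation*}
The terms $z$ and $\bar z$ of this form are conjugate, so $Q$ is
self-adjoint. The form vanishes when $\wh v(z)=0$ at the $|Z|/2$ points of
$Z$ in the upper half-plane, so $Q$ has at most $|Z|/2$ positive
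eigenvalues. By~\eqref{equation_tails}, $\tr Q=\sum_{z\in Z}m_z+O(T)$.

Let $v$ be a unit vector, put $\tilde v(y)=\ol{v(-y)}$, and
apply~\eqref{equation_explicit} to $F=\kappa*v*\tilde v\in C_c^\infty(\RR)$.
For this function
\begin{equation*}
   \wh F(z)=w(z)\wh v(z)\ol{\wh v(\bar z)},\qquad
   F(-s)=\ol{F(s)}=\iint\kappa(x-y-s)v(y)\ol{v(x)}\dd y\dd x .
\end{equation*}
On the left of~\eqref{equation_explicit}, the set $Z$ contributes
$L\langle Qv,v\rangle$ and every real $z$ contributes a nonnegative term.
For $|\im z|\le1/2$ we have $|\wh v(z)|^2\le\int_0^Le^y\dd y\le T$, so
by~\eqref{equation_tails} the remaining zeros and the terms
$\wh F(\pm i/2)$ contribute $O(1)$. By~\eqref{equation_u}, the sum over
$n$, with its minus sign, equals
$2L\re\langle Uv,v\rangle=L\langle Xv,v\rangle$. Finally,
$w(t)\Omega(t)\le\log T+O(1)$ on $\RR$, because $0\le w\le1$ and
$w(t)\ll|t|^{-3}$ for $|t|>3T$. Since
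$\frac1{2\pi}\int_\RR|\wh v|^2=1$, the integral term is at most
$\log T+O(1)$. Dividing by $L$, we get
\begin{equation}\label{equation_comparison}
   \langle Qv,v\rangle\le\mu+\langle Xv,v\rangle
   \le\mu+1+\langle(X-1)_+v,v\rangle,\qquad
   \mu=\frac1\lambda+\frac CL,
\end{equation}
where $C>0$ is independent of $v$ and $T$.

Sum~\eqref{equation_comparison} over orthonormal eigenvectors belonging to
the positive eigenvalues of $Q$. There are at most $|Z|/2$ of them, and
these eigenvalues add up to at least $\tr Q$. Hence
\begin{equation*}
   \sum_{z\in Z}m_z\le(\mu+1)\frac{|Z|}2+\tr(X-1)_++O(T).
\end{equation*}
Since $m\le2(m-1)$ for $m\ge2$, it follows that
\begin{equation*}
   B(2T)-B(T)\le2\sum_{z\in Z}(m_z-1)\le(\mu-1)|Z|+2\tr(X-1)_++O(T).
\end{equation*}
It remains to note that $|Z|\le\frac{T\log T}{2\pi}+O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_main}]
By Lemma~\ref{Lemma_zeros} and~\eqref{equation_primebound},
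\begin{equation*}
   B(2T)-B(T)\le\Big(c\lambda+\frac1\lambda-1\Big)\frac{T\log T}{2\pi}+O(T).
\end{equation*}
Applying this with $T/2,T/4,\dots$ in place of $T$ and adding, we find
\begin{equation*}
   \limsup_{T\to\infty}\frac{B(T)}{N(T)}\le c\lambda+\frac1\lambda-1 .
\end{equation*}
As $\lambda\to1$ the right side tends to $c$, and
$c<\frac1{12}\big(1+\frac13\big)=\frac19$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
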